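\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\hv}{\hat\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\hmu}{\hat{\boldsymbol\mu}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1:} #2.}

\begin{document}

\title[Sharp conditions for uniqueness in a harvesting problem]
{Sharp conditions for uniqueness in a time-dependent harvesting problem}
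\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coclite, Garavello and Spinolo proved that the time-dependent fishing model of
Bressan and Shen has a unique optimal strategy if the domain is one-dimensional, the
carrying capacity is constant, the initial stock is close to it and the fishing effort
is small. We replace these assumptions with sharp ones. In any dimension and for any
number of players, at most one Nash equilibrium keeps the stock above the level of
maximum sustainable yield. No smallness is needed, and the level cannot be lowered.
For small efforts and general data the sign of a principal eigenvalue decides. If it is
positive, there is exactly one equilibrium. If it is negative, then for suitable costs
a single player has several optimal strategies, and two or more players have no
equilibrium. We also find the order of magnitude of the largest fishing capacity that
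guarantees uniqueness for all time horizons, and its exact asymptotics on short
intervals.
\end{abstract}

\maketitle

\section{Introduction}

We study optimal strategies and Nash equilibria in the time-dependent version of the
fishing model of Bressan and Shen~\cite{BS}. Coclite, Garavello and
Spinolo~\cite{CGS} treated this problem in a perturbative regime. Our aim is to find
out how far their conclusions extend.

We begin with the model. Let $\Omega\subset\R^N$ be a smooth, bounded, connected open
set, with $\Omega=\,]0,R[$ if $N=1$, and let $Q=[0,T]\times\bar\Omega$. There are
$m\ge1$ companies, whose fishing efforts are nonnegative measures $\mu_1,\dots,\mu_m$
on $Q$. We write $\bmu=(\mu_1,\dots,\mu_m)$ and $\mu=\sum_i\mu_i$. The fish density
solves
\begin{equation}\label{e:state}
\pt\vp=\Delta\vp+g(t,x,\vp)-\vp\mu,\qquad \vp(0,\cdot)=\vp_0,\qquad
g(t,x,\vp):=\vp f(t,x,\vp),
\end{equation}
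with homogeneous Neumann conditions. The basic example is the logistic law
\begin{equation}\label{e:log}
f(t,x,\vp)=\alpha(t,x)\big(h(t,x)-\vp\big),\qquad\alpha>0.
\end{equation}
Here $h$ is the carrying capacity, and the growth $g$ is largest at $\vp=h/2$, the
level of maximum sustainable yield. The $i$-th company chooses $\mu_i$ in a convex
set $\A_i$ so as to maximize yield minus cost,
\begin{equation}\label{e:payoff}
J_i(\bmu)=Y_i(\bmu)-\mathcal C_i(\mu_i),\qquad
Y_i(\bmu):=\int_Q\vp\,d\mu_i,\qquad
\mathcal C_i(\mu_i):=\Psi_i\Big(\int_Qc_i\,d\mu_i\Big).
\end{equation}
In~\cite{CGS} one has $N=1$, and $\A_i$ is given by the capacity constraint
\begin{equation}\label{e:b}
\int b_i(t,x)\,d\mu_{i,t}(x)\le1\quad\text{for a.e. }t,
\end{equation}
where $b_i\ge b_0>0$ is lower semicontinuous. A \emph{Nash equilibrium} is a
$\bmu\in\prod_i\A_i$ in which each $\mu_i$ is a best reply to the other components.
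For $m=1$ this is an optimal strategy, and we then drop the index $i$.

The stationary one-dimensional problem was analyzed in~\cite{BS}. Existence of optimal
strategies in higher dimension was obtained in~\cite{BCS} for the stationary problem
and in~\cite{CG} for the time-dependent one. The closest result to ours
is~\cite[Theorem 5.1]{CGS}: if $N=1$, $h$ is constant and $\vp_0$ is $\delta$-close to
$h$ in $H^1$, then at most one optimal strategy has mass at most $\delta$ at almost
every time. The constant $\delta$ is not explicit and depends on $T$. Existence of Nash
equilibria in the same regime is~\cite[Theorem 7.1]{CGS}. Later, Mazari and
Ruiz-Balet~\cite{MR} proved existence of equilibria for a stationary game in several
regimes. For mean field versions of the model, uniqueness in the time-dependent case
is known for small fishing pressure~\cite{KMR}. Lamonaca, Mazari-Fouquer and
Nadin~\cite{LMN1,LMN2} gave non-perturbative uniqueness criteria for stationary mean
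field systems, and in~\cite{LMN1} they found multiple solutions of a stationary
optimality system by bifurcation.

Our results are the following.
\begin{itemize}
\item \emph{Uniqueness without smallness.} For the logistic law with variable
coefficients, at most one Nash equilibrium satisfies $\vp\ge h/2$. If no admissible
effort can violate this bound, there is exactly one equilibrium. This holds for all
$N$, $m$, $T$, and for a wider class of growth laws (Theorem~\ref{t:msy}). If marginal
costs are high enough, we get existence and uniqueness for arbitrarily large capacities
(Theorem~\ref{t:cost}).
\item \emph{A sharp criterion for small efforts.} To general data $f$, $\vp_0$ we
attach an eigenvalue $\lambda_*$. If $\lambda_*>0$, both theorems of~\cite{CGS} hold and
the equilibrium is moreover unique. If $\lambda_*<0$, both conclusions fail for suitable
costs, however small the capacity (Theorem~\ref{t:small}). When $\alpha$, $h$, $\vp_0$
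are constant, the dividing line is $\vp_0=h/3$.
\item \emph{Optimality of the thresholds.} The level $h/2$ cannot be replaced by
$\theta h$ for any $\theta<1/2$. For $N=1$, $f=1-\vp$ and $\vp_0=1$, the largest
capacity that gives uniqueness for all $T$ is comparable to $\min\{R,1\}$, and equals
$R/2+O(R^3)$ as $R\to0$ (Theorem~\ref{t:sharp}).
\end{itemize}
We do not decide the critical case $\lambda_*=0$. For $N\ge2$ we work with measures
that satisfy a growth condition on balls, which is automatic for $N=1$.

The proof in~\cite{CGS} estimates the second variation of the payoff along segments.
We instead compare two strategy profiles directly, by means of a functional built from
the two states, the adjoint states and the logarithmic mean (Lemma~\ref{l:key}). This
gives a monotonicity inequality of the type used by Rosen~\cite{Ro} and by Lasry and
Lions~\cite{LL}. Three other ingredients have earlier sources. The importance of the
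sign of one minus the adjoint state was pointed out in~\cite{LMN1}. In
Lemma~\ref{l:second} we express the variation of the control through that of the state,
as in~\cite{CGS}. Lemma~\ref{l:tilt} is a version, for nonnegative costs, of the known
principle that uniqueness under all linear perturbations forces
concavity~\cite{RS,VH}.

The paper proceeds as follows. In \S\ref{s:state} we collect the facts we need on the
state and adjoint equations, and in \S\ref{s:nec} we derive first order conditions.
In \S\ref{s:uni} we prove the results without smallness, up to the key lemma, which is
proved in \S\ref{s:key}. Small efforts are treated in \S\ref{s:small} and the
optimality of the thresholds in \S\ref{s:sharp}. The Appendix concerns the heat kernel.

\subsection*{Notation}
We set $\pair v\mu=\int_Qv\,d\mu$ and identify a function with the measure having that
density. We often omit the arguments $(t,x)$. A prime on $f$ or $g$ denotes
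$\partial_\vp$, and
\[
\kappa(\vp):=-\vp f'(\vp),\quad\text{so that}\quad g'=f-\kappa;\qquad\qquad
M:=\max\{\max h,\max\vp_0\}.
\]
The symbol $|\cdot|$ is the Euclidean norm, and $C$ is a positive constant that may
change from line to line. Unless we say otherwise, all equations carry homogeneous
Neumann conditions.

\section{State and adjoint equations with measure-valued coefficients}\label{s:state}

The next two hypotheses are in force throughout.
\begin{itemize}
\item[\bf(H.1)] $f\in C^2(Q\times\R)$, $f'<0$, and $f(t,x,h(t,x))=0$ for a continuous
function $h\ge0$.
\item[\bf(H.2)] $\vp_0$ is continuous and strictly positive on $\bar\Omega$.
\end{itemize}
We set $s=0$ if $N=1$, we fix $s\in\,]N-2,N]$ if $N\ge2$, and we put
$\gamma=(N-s)/2<1$.

\begin{definition}
A \emph{strategy} is a nonnegative measure $\mu=\mu_t\,dt$ on $Q$ such that
\[
\|\mu\|:=\esssup_{t}\ \sup_{x,\ \varrho>0}\ \varrho^{-s}\mu_t(B_\varrho(x))<\infty .
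\]
A \emph{profile} is an $m$-tuple of strategies. We set
$\B_\delta=\{\mu:\|\mu\|\le\delta\}$.
\end{definition}

For $N=1$ we have $\|\mu\|=\esssup_t\mu_t([0,R])$, so $\B_\delta$ is given
by~\eqref{e:b} with $b\equiv1/\delta$. For $N\ge2$, the choice $s=N$ gives bounded
densities, while $s=N-1$ allows fishing along hypersurfaces. We allow mass on
$\partial\Omega$, so that $\B_\delta$ is weakly$^*$ compact. The adjoint state
$p=(p_1,\dots,p_m)$ of a profile is defined by
\begin{equation}\label{e:adj}
-\pt p_i=\Delta p_i+\big(g'(\vp)-\mu\big)p_i+\mu_i,\qquad p_i(T,\cdot)=0 .
\end{equation}
Solutions of~\eqref{e:state} and~\eqref{e:adj} are continuous functions on $Q$ that
satisfy the Duhamel formula. We call a profile \emph{sustainable} if $g'(\vp)\le0$ on
$Q$. For the law~\eqref{e:log} this means $\vp\ge h/2$.

\begin{proposition}\label{p:state}
For every profile, \eqref{e:state} and~\eqref{e:adj} have unique solutions. Moreover:
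\begin{itemize}
\item[(i)] $0<\vp\le M$, $p_i\ge0$, and $\vp$ is nondecreasing with respect to $\vp_0$.
\item[(ii)] If $\bmu^n\to\bmu$ weakly$^*$ with $\|\mu^n\|$ bounded, or if $\bmu^n$ is
the smooth regularization~\eqref{e:reg} of $\bmu$, then $(\vp^n,p^n)\to(\vp,p)$
uniformly.
\item[(iii)] Let $\vp^\circ$ be the state for $\mu=0$. If $\|\mu\|\le1$ and $\mu$ is
concentrated on a time interval of length $\tau$, then $\vp\ge1/C$ and
$|\vp-\vp^\circ|+\sum_ip_i\le C\tau^{1-\gamma}\|\mu\|$. The constant depends only on
$f,T,\Omega,s$ and on positive lower and upper bounds for $\vp_0$.
\item[(iv)] If $\bmu$ is sustainable, then $|p|\le\sum_ip_i<1$ on $Q$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the classes $\mathcal K_A$ and the operators $\mathcal G_\mu$,
$\mathcal G_\mu^*$ of the Appendix. Uniqueness follows from~\eqref{e:K} and the
singular Gronwall lemma. For smooth profiles there are classical solutions, and the
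maximum principle gives (i) and $\vp\le\vp^\circ$. Moreover
\[
(\pt-\Delta)\ln\vp\ge-C-\mu,\qquad(\pt-\Delta-C)(\vp^\circ-\vp)\le M\mu,\qquad
(-\pt-\Delta-C)\textstyle\sum_ip_i\le\mu ,
\]
whence
\begin{equation}\label{e:bounds}
\ln\vp\ge-C-\mathcal G_\mu1,\qquad 0\le\vp^\circ-\vp\le C\mathcal G_\mu1,\qquad
\textstyle\sum_ip_i\le C\mathcal G^*_\mu1 .
\end{equation}
By~\eqref{e:bounds} and Lemma~\ref{l:G}, the solutions for a regularized profile are
relatively compact in $C(Q)$, and every limit point solves the limit equations. This
proves existence and extends (i) and~\eqref{e:bounds} to all profiles. The same argument
gives (ii), and (iii) follows from~\eqref{e:bounds} and~\eqref{e:K}.

To prove (iv), regularize $\bmu$ and set $q^n=1-\sum_ip_i^n$. Then $q^n(T,\cdot)=1$ and
\[
(-\pt-\Delta+\mu^n)q^n=-g'(\vp^n)\textstyle\sum_ip_i^n\ge-\eps_n,\qquad
0\le\eps_n\to0 .
\]
The function $\exp(-\mathcal G^*_{\mu^n}1)-\eps_n(T-t)$ is a subsolution of this problem.
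Hence $1-\sum_ip_i\ge\exp(-\mathcal G^*_\mu1)>0$.
\end{proof}

For $N=1$ the weak solutions of~\cite{CGS} are also limits of solutions with smooth
coefficients, so they agree with ours. By (ii), the equations hold against smooth test
functions with zero normal derivative, and these are dense in $C(Q)$. Since $\vp>0$, it
follows that
\begin{equation}\label{e:determine}
\text{the values of $(\vp,p)$ on a time interval determine $\bmu$ on that interval.}
\end{equation}
Finally, we set $r_i:=\vp(1-p_i)$ and $r:=\vp(1-\sum_ip_i)$. For smooth profiles the
product rule gives
\begin{equation}\label{e:r}
\pt r_i+\Delta r_i=2\dive(r_i\nabla\ln\vp)+\vp g'(\vp)+\kappa(\vp)r_i-\vp(\mu-\mu_i),
\end{equation}
and $r$ satisfies the same equation without the last term.

\section{Necessary conditions for equilibrium}\label{s:nec}

We always assume {\bf(H.3)} below. Hypothesis {\bf(H.4)} is only needed for existence.
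\begin{itemize}
\item[\bf(H.3)] $\A_i$ is a convex set of strategies containing $0$. The function
$c_i:Q\to[0,\infty]$ is lower semicontinuous. The function $\Psi_i:[0,\infty[\,\to\R$ is
convex and nondecreasing, and $\Psi_i(\infty):=\sup\Psi_i$.
\item[\bf(H.4)] Each $\A_i$ is bounded for $\|\cdot\|$ and weakly$^*$ closed.
\end{itemize}
For $N=1$ the sets~\eqref{e:b} meet both requirements. Under {\bf(H.3)} the costs
$\mathcal C_i$ are convex and weakly$^*$ lower semicontinuous. We call
$\bmu\in\prod_i\A_i$ \emph{critical} if, for every $i$, $\mathcal C_i(\mu_i)<\infty$ and
\begin{equation}\label{e:crit}
\pair{r_i}{\sigma-\mu_i}\le\mathcal C_i(\sigma)-\mathcal C_i(\mu_i)\qquad
\text{for all }\sigma\in\A_i .
\end{equation}
Given a second profile $\hmu$, we mark the associated quantities with a hat and set
\[
\D(\bmu,\hmu):=\sum_{i=1}^m\pair{r_i-\hat r_i}{\mu_i-\hat\mu_i}.
\]

\begin{lemma}\label{l:crit}
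The derivative of $Y_i$ with respect to $\mu_i$ in the direction $\sigma-\mu_i$ is
$\pair{r_i}{\sigma-\mu_i}$. Furthermore:
\begin{itemize}
\item[(i)] A best reply $\mu_i$ satisfies~\eqref{e:crit}. Hence Nash equilibria are
critical, and any two of them satisfy $\D\ge0$.
\item[(ii)] Under {\bf(H.4)}, best replies and critical profiles exist.
\item[(iii)] If {\bf(H.4)} holds and $\D<0$ for all pairs of distinct profiles in
$\prod_i\A_i$, then there is exactly one Nash equilibrium.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\hmu$ differ from $\bmu$ only in the $i$-th component. Testing the equation for
$\hv-\vp$ with $p_i$ gives, first for smooth profiles and then by regularization,
\[
Y_i(\hmu)-Y_i(\bmu)=\pair{\hv(1-p_i)}{\hat\mu_i-\mu_i}
+\int_Qp_i\big[g(\hv)-g(\vp)-g'(\vp)(\hv-\vp)\big].
\]
If $\hat\mu_i=\mu_i+\eps(\sigma-\mu_i)$, then $\sup|\hv-\vp|=O(\eps)$ by the Gronwall
lemma. This gives the derivative, and (i) follows from the convexity of $\mathcal C_i$.

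Best replies exist because $J_i$ is weakly$^*$ upper semicontinuous in $\mu_i$. The map
\[
\bmu\mapsto\prod_i\operatorname*{argmax}_{\sigma\in\A_i}
\big\{\pair{r_i}\sigma-\mathcal C_i(\sigma)\big\}
\]
on the compact convex set $\prod_i\A_i$ has nonempty convex values, and its graph is
closed by Proposition~\ref{p:state}(ii). By the Kakutani--Fan--Glicksberg
theorem~\cite{Gl} it has a fixed point, which is a critical profile.

In (iii), apply the inequality $\D<0$ to profiles that differ in one component. It shows
that the derivative of $Y_i$ decreases along segments of $\A_i$. So $Y_i$ is concave in
$\mu_i$ and critical profiles are equilibria. We conclude by (i) and (ii).
\end{proof}

\section{Uniqueness without smallness assumptions}\label{s:uni}

In this section we use a structural condition, which holds for~\eqref{e:log}.
\begin{itemize}
\item[\bf(H.5)] $0\le\vp f''\le-f'$ on $Q\times\,]0,M]$.
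\end{itemize}
It says that $\kappa$ is nondecreasing and $\kappa/\vp$ is nonincreasing in $\vp$, and
it implies $g''<0$.

\begin{theorem}\label{t:msy}
Assume {\bf(H.5)}. Then $\D(\bmu,\hmu)<0$ for any two distinct sustainable profiles.
In particular, for every $m\ge1$ at most one Nash equilibrium is sustainable. If
{\bf(H.4)} holds and all profiles in $\prod_i\A_i$ are sustainable, there is exactly one
Nash equilibrium.
\end{theorem}

For example, let $\alpha$ and $h$ be constant and $\vp_0\ge h/2$. By comparison, every
profile with $\mu\le\alpha h/2$ is sustainable. An explicit condition on the total mass
is given in Lemma~\ref{l:barrier}. In the next result the capacities are arbitrary.

\begin{theorem}\label{t:cost}
Let $f$ be given by~\eqref{e:log}. Assume {\bf(H.4)}, and that
$0\le\sigma\le\mu_i\in\A_i$ implies $\sigma\in\A_i$, as is the case for~\eqref{e:b}. If
\[
h\ge M/2,\qquad\vp_0\ge M/2,\qquad\Psi_i'(0)>0,\qquad
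\Psi_i'(0)\,c_i\ge M/2\qquad(i=1,\dots,m),
\]
then there is exactly one Nash equilibrium.
\end{theorem}

To state the key lemma we associate with two profiles the functions
\begin{gather*}
w:=\ln\frac\vp\hv,\qquad
\ell:=\int_0^1\vp^\theta\hv^{1-\theta}d\theta,\qquad
z:=\frac{\vp p-\hv\hat p}{\ell},\qquad a:=1-|p|^2,\qquad\hat a:=1-|\hat p|^2,\\
G:=\int_0^1g'\big(\hv+\theta(\vp-\hv)\big)d\theta,\qquad
\bar\kappa:=\int_0^1\kappa(\hv e^{\theta w})\,d\theta,\qquad
\kappa:=\kappa(\vp),\qquad\hat\kappa:=\kappa(\hv).
\end{gather*}
Thus $\ell$ is the logarithmic mean of the two states, and
\begin{equation}\label{e:ids}
\vp-\hv=\ell w,\quad r_i-\hat r_i=\ell(w-z_i),\quad g(\vp)-g(\hv)=G\ell w,\quad
f(\vp)-f(\hv)=-\bar\kappa w .
\end{equation}

\begin{lemma}\label{l:key}
Let $\bmu,\hmu$ be smooth profiles with $|p|,|\hat p|\le1$; hypothesis {\bf(H.5)} is not
required. Set
\begin{gather*}
E:=\frac\ell2\big(w^2-|z|^2\big),\qquad
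\Gamma:=\frac{a\vp+\hat a\hv}2|\nabla w|^2+\frac1\ell|\vp\nabla p-\hv\nabla\hat p|^2,\\
S:=\frac\ell2\Big[(G-\bar\kappa)w^2+(G+\bar\kappa-2\kappa)|z|^2\Big]
-(\kappa-\hat\kappa)\,\hv\,\hat p\cdot z .
\end{gather*}
Then $S$ is unchanged if the two profiles are exchanged, and for $0\le t_1<t_2\le T$
\begin{equation}\label{e:key}
\int_{t_1}^{t_2}\!\!\int_\Omega\Big(\sum_i(r_i-\hat r_i)(\mu_i-\hat\mu_i)+\Gamma\Big)
+\Big[\int_\Omega E\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\Omega S .
\end{equation}
\end{lemma}

The proof is given in \S\ref{s:key}. Since $w=0$ at $t=0$ and $z=0$ at $t=T$, the lemma
implies
\begin{equation}\label{e:key2}
\D(\bmu,\hmu)\le\int_Q(S-\Gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:msy}]
By Proposition~\ref{p:state}(ii) and (iv), inequality~\eqref{e:key2} applies to the
regularized profiles for large $n$. As $\Gamma\ge0$, in the limit we get
$\D\le\int_QS$.

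We estimate $S$ at a given point. By symmetry we may assume $\vp\ge\hv$ there. Since
$g'$ is decreasing and both profiles are sustainable, $G\le0$. By {\bf(H.5)},
\[
\hat\kappa\le\bar\kappa\le\kappa,\qquad
0\le(\kappa-\hat\kappa)\hv\le\hat\kappa(\vp-\hv)=\hat\kappa\ell w .
\]
Therefore
\[
S\le-\frac{\hat\kappa\ell}2\big(w^2+|z|^2-2|\hat p|\,w|z|\big)
\le-\frac{\hat\kappa\ell}2(1-|\hat p|)\big(w^2+|z|^2\big).
\]
Hence $\D<0$ unless $w\equiv0$ and $z\equiv0$, in which case $\bmu=\hmu$
by~\eqref{e:determine}. The other claims follow from Lemma~\ref{l:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cost}]
The integral inequalities below are derived for regularized profiles. They pass to the
limit by Proposition~\ref{p:state}(ii).

\step1{critical profiles are sustainable} Suppose that~\eqref{e:crit} holds for some
$i$. Let $\nu$ be the restriction of $\mu_i$ to $\{\vp<M/2\}$ and take
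$\sigma=\mu_i-\nu$. Then
\[
\pair\vp\nu\ge\pair{r_i}\nu\ge\Psi_i'(0)\pair{c_i}\nu\ge\pair{M/2}\nu,
\]
so $\nu=0$. In other words,
\begin{equation}\label{e:supp}
\vp\ge M/2\qquad\mu_i\text{-a.e.}
\end{equation}
Now test~\eqref{e:state} with $y=(M/2-\vp)_+$. Since $g(\vp)\ge0$ where $y>0$, we get
$\int_\Omega y^2(t)\le2\pair{y\vp}\mu$. For a critical profile the right-hand side
vanishes by~\eqref{e:supp}, so $\vp\ge M/2\ge h/2$. Uniqueness now follows from
Theorem~\ref{t:msy}.

\step2{a best reply at most halves the stock} Let $\bmu$ be critical, and let $\hmu$ be
obtained by replacing $\mu_i$ with a best reply $\hat\mu_i$. Since
$g(\vp)/2\le g(\vp/2)$, the function $y=\vp/2-\hv$ satisfies
\[
\pt y-\Delta y\le C|y|-(\mu-\mu_i)y+\hv\hat\mu_i,\qquad y(0,\cdot)<0 .
\]
Hence $\int_\Omega y_+^2(t)\le C\pair{y_+\hv}{\hat\mu_i}$. This vanishes,
because~\eqref{e:supp} applies to $\hv$ and $\hat\mu_i$, and $\vp\le M$. Thus
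$u:=\ln(\hv/\vp)\ge-\ln2$.

\step3{$\bmu$ is an equilibrium} We have
\[
\pt u=\Delta u+2\nabla\ln\vp\cdot\nabla u+|\nabla u|^2-\alpha(\hv-\vp)-(\hat\mu_i-\mu_i).
\]
We compute $\frac d{dt}\int_\Omega r_iu$ from this equation and~\eqref{e:r}, and we use
the mass balance
$Y_i=\int_\Omega(\vp_0-\vp(T))+\int_Qg(\vp)-\pair\vp{\mu-\mu_i}$. With
$\omega=e^u-1-u\ge0$, the result for smooth profiles is
\begin{align*}
Y_i(\hmu)-Y_i(\bmu)-\pair{r_i}{\hat\mu_i-\mu_i}
={}&-\int_\Omega(\vp\omega)(T)-\pair{\vp\omega}{\mu-\mu_i}-\int_Qr_i|\nabla u|^2\\
&+\int_Q\Big[\big(g'(\vp)+\alpha r_i\big)\vp\omega-\alpha\vp^2(e^u-1)^2\Big].
\end{align*}
By Proposition~\ref{p:state}(iv), $r_i>0$ along the regularization for large $n$. So we
may drop the first three terms on the right and pass to the limit. The last integrand is
then nonpositive, since $g'(\vp)\le0$, $r_i\le\vp$, and $\omega\le(e^u-1)^2$ for
$u\ge-\ln2$. By~\eqref{e:crit} we get $J_i(\hmu)\le J_i(\bmu)$, so $\mu_i$ is a best
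reply.
\end{proof}

\section{Proof of Lemma~\ref{l:key}}\label{s:key}

Put $\psi=\vp-\hv=\ell w$ and $\rho=\vp p-\hv\hat p=\ell z$. We regard
\[
E=\frac{\psi^2-|\rho|^2}{2\ell}
\]
as a smooth function of $U=(\vp,\hv)\in\,]0,\infty[^2$ and $V=(p,\hat p)\in\R^{2m}$. It
is symmetric in the two profiles. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$.
Consider the vector fields
\[
X_i=-\vp\,\partial_\vp+(p-e_i)\cdot\partial_p,\qquad
X_0=g(\vp)\partial_\vp-g'(\vp)\,p\cdot\partial_p
+g(\hv)\partial_{\hv}-g'(\hv)\,\hat p\cdot\partial_{\hat p},
\]
and let $\hat X_i$ be the analogue of $X_i$ in the variables $(\hv,\hat p)$.
By~\eqref{e:state} and~\eqref{e:adj}, for $0<t<T$
\begin{equation}\label{e:chain}
\frac d{dt}\int_\Omega E=\int_\Omega\big(E_U\cdot\Delta U-E_V\cdot\Delta V\big)
+\sum_{i=1}^m\int_\Omega\big(\mu_iX_iE+\hat\mu_i\hat X_iE\big)+\int_\Omega X_0E .
\end{equation}

\step1{the diffusion terms} When we integrate by parts the mixed derivatives cancel, and
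the first integral on the right becomes
\[
\int_\Omega\big(-E_{UU}[\nabla U,\nabla U]+E_{VV}[\nabla V,\nabla V]\big).
\]
Since $\rho$ is linear in $V$, we have
$E_{VV}[\nabla V,\nabla V]=-\ell^{-1}|\vp\nabla p-\hv\nabla\hat p|^2$. Next, the
identity $\psi^2-|\rho|^2=(a\vp-\hat a\hv)\psi-|p-\hat p|^2\vp\hv$ gives
\[
2E=a\,\vp\ln\frac\vp\hv+\hat a\,\hv\ln\frac\hv\vp-|p-\hat p|^2\,\frac{\vp\hv}\ell,
\qquad\text{where}\quad
\frac{\vp\hv}\ell=\int_0^1\Big(\frac\theta\vp+\frac{1-\theta}\hv\Big)^{-1}d\theta .
\]
Weighted harmonic means are concave, so the last term of $2E$ is convex in $U$. The
Hessians of $\vp\ln(\vp/\hv)$ and $\hv\ln(\hv/\vp)$, evaluated on $\nabla U$, are
$\vp|\nabla w|^2$ and $\hv|\nabla w|^2$. Hence the first integral on the right
of~\eqref{e:chain} is at most $-\int_\Omega\Gamma$.

\step2{the control terms} We have $X_i\psi=-\vp$, $X_i\rho=-\vp e_i$, $X_iw=-1$ and
$X_i\ell=-\ell_1$, where $\ell_1:=\vp\,\partial_\vp\ell\ge0$. Applying $X_i$ to
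$\psi=\ell w$ we find $\vp=\ell+\ell_1w$. Therefore
\[
X_iE=-\vp(w-z_i)+\frac{\ell_1}2\big(w^2-|z|^2\big)
=-\ell(w-z_i)-\frac{\ell_1}2|z-we_i|^2\le-(r_i-\hat r_i).
\]
By symmetry, $\hat X_iE\le r_i-\hat r_i$. As $\mu_i,\hat\mu_i\ge0$, the sum
in~\eqref{e:chain} is at most $-\sum_i\int_\Omega(r_i-\hat r_i)(\mu_i-\hat\mu_i)$.

\step3{the reaction terms} By~\eqref{e:ids}, $X_0\psi=G\psi$ and $X_0w=-\bar\kappa w$.
Hence $X_0\ell=(G+\bar\kappa)\ell$ where $w\ne0$, and everywhere by continuity. Moreover
\[
X_0\rho=\kappa\vp p-\hat\kappa\hv\hat p=\kappa\rho+(\kappa-\hat\kappa)\hv\hat p .
\]
It follows that
\[
X_0E=G\ell w^2-\kappa\ell|z|^2-(\kappa-\hat\kappa)\hv\,\hat p\cdot z-(G+\bar\kappa)E=S .
\]
In particular $S$ is symmetric. Integrating~\eqref{e:chain} gives~\eqref{e:key} for
$0<t_1<t_2<T$. The endpoints are reached by continuity and, for $\Gamma\ge0$, by monotone
convergence. \qed

\section{Small fishing efforts: a sharp criterion}\label{s:small}

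We now drop {\bf(H.5)}. For a positive $\phi\in C(Q)$ and $v\in H^1(\Omega)$ we set
\[
\HH_t[\phi](v):=\int_\Omega\phi\,\Big(2|\nabla v|^2+\big(2\kappa(\phi)-f(\phi)\big)v^2\Big)dx,
\qquad
\lambda_*:=\min_{0\le t\le T}\ \min_{\|v\|_{L^2}=1}\HH_t[\vp^\circ](v),
\]
where the integrand is evaluated at time $t$. The number $\lambda_*$ depends only on the
unharvested population.

\begin{theorem}\label{t:small}
\begin{itemize}
\item[(a)] Let $\lambda_*>0$. There is $\delta>0$, independent of $m$, $\A_i$, $c_i$ and
$\Psi_i$, such that the following holds for every initial datum within $\delta$ of
$\vp_0$ in $C(\bar\Omega)$. At most one Nash equilibrium satisfies $\|\mu\|\le\delta$.
If {\bf(H.4)} holds and $\A_1+\dots+\A_m\subset\B_\delta$, there is exactly one.
\item[(b)] Let $\lambda_*<0$ and $m=1$. For every $\delta>0$ there is a continuous
$c\ge0$ such that the problem with $\A=\B_\delta$ and $\Psi=\mathrm{id}$ has at least two
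optimal strategies.
\item[(c)] Let $\lambda_*<0$ and $m\ge2$. For every sufficiently small $\delta>0$ there is
a lower semicontinuous $c:Q\to[0,\infty]$ such that the game with $\A_i=\B_\delta$,
$c_i=c$ and $\Psi_i=\mathrm{id}$ has no Nash equilibrium.
\end{itemize}
\end{theorem}

If $h>0$ is constant and $\vp_0=h$, then $\vp^\circ=h$ and $2\kappa-f>0$. So (a) covers
the regime of~\cite[Theorems 5.1 and 7.1]{CGS}. For the logistic law,
$2\kappa-f=\alpha(3\vp-h)$. If $\alpha$ and $h>0$ are constant, then $\lambda_*>0$
whenever $\vp_0>h/3$, and $\lambda_*<0$ whenever $\int_\Omega\vp_0(3\vp_0-h)<0$.

\subsection{Proof of Theorem~\ref{t:small}(a)}
By Proposition~\ref{p:state}, if $\|\mu\|,\|\hat\mu\|\le\delta$, then for large $n$ the
regularized profiles satisfy
\[
|\vp-\vp^\circ|+|\hv-\vp^\circ|+|p|+|\hat p|\le C\delta,
\]
with $C$ independent of $m$. The quotients $\vp/\ell=w/(1-e^{-w})$ and
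$\hv/\ell=w/(e^w-1)$ are smooth functions of $w$. Hence
\[
\big|\nabla z-\ell^{-1}(\vp\nabla p-\hv\nabla\hat p)\big|\le C\delta|\nabla w| .
\]
Also $|\kappa-\hat\kappa|\le C|w|$, and both $G-\bar\kappa$ and $G+\bar\kappa-2\kappa$
are within $C\delta$ of $(f-2\kappa)(\vp^\circ)$. Consequently
\[
\int_\Omega(\Gamma-S)\ge\frac12\HH_t[\vp^\circ](w)+\frac12\sum_i\HH_t[\vp^\circ](z_i)
-C\delta\big(\|w\|_{H^1}^2+\|z\|_{H^1}^2\big).
\]
Since $\lambda_*>0$, we have $\HH_t[\vp^\circ](v)\ge\|v\|^2_{H^1}/C$ for all $t$. For
small $\delta$, \eqref{e:key2} gives $\D\le-C^{-1}\int_Q(w^2+|z|^2)$. This inequality
passes to the limit, and we conclude by~\eqref{e:determine} and Lemma~\ref{l:crit}. \qed

\subsection{Proof of Theorem~\ref{t:small}(b)}
We say that property $(\mathrm U_\delta)$ holds if, for every continuous $c\ge0$, the
functional $Y-\pair c\cdot$ has only one maximizer in $\B_\delta$.

\begin{lemma}\label{l:tilt}
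Assume $(\mathrm U_\delta)$. Let $\sigma_0,\sigma_1\in\B_\delta$, $\eps\in[0,1]$ and
$\bar\mu=(1-\eps)\sigma_0+\eps\sigma_1$. Then there is a strategy $\mu\le\bar\mu$ with
$Y(\mu)\ge(1-\eps)Y(\sigma_0)+\eps Y(\sigma_1)$.
\end{lemma}

\begin{proof}
Let $\{\chi_k\}$ be a dense sequence in the cone of nonnegative functions of $C(Q)$. For
$\theta\in[0,\infty[^n$ set
\[
\Phi(\theta):=\max_{\mu\in\B_\delta}\Big\{Y(\mu)
+\sum_{k=1}^n\theta_k\Big(\frac1n-\pair{\chi_k}{\mu-\bar\mu}\Big)\Big\}.
\]
The maximizer $\mu(\theta)$ is unique, so by compactness it is weakly$^*$ continuous in
$\theta$. Hence $\Phi$ is $C^1$, with
$\partial_k\Phi=\frac1n-\pair{\chi_k}{\mu(\theta)-\bar\mu}$. Since
$\Phi(\theta)\ge Y(\bar\mu)+\frac1n\sum_k\theta_k$, the function $\Phi$ has a minimum
point. There $\partial_k\Phi\ge0$ and $\theta_k\partial_k\Phi=0$. So the corresponding
maximizer $\mu^n$ satisfies
\[
\pair{\chi_k}{\mu^n-\bar\mu}\le\frac1n\quad(k\le n),\qquad
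Y(\mu^n)=\min\Phi\ge(1-\eps)Y(\sigma_0)+\eps Y(\sigma_1).
\]
The last inequality follows by inserting $\sigma_0$ and $\sigma_1$ in the definition of
$\Phi$ and averaging. Any weak$^*$ limit point of $\{\mu^n\}$ has the required properties.
\end{proof}

\begin{lemma}\label{l:second}
Let $\mu^\flat\ge0$ be a bounded density that vanishes for $t>t_0\ge0$, and let $\phi$ be
its state. Assume that $\HH_{t_1}[\phi]$ takes a negative value for some
$t_1\in\,]t_0,T[$. Let $\tau>0$ be sufficiently small and put
$W=[t_1,t_1+\tau]\times\bar\Omega$.
\begin{itemize}
\item[(i)] There is a bounded function $\nu$, supported in $W$, with the following
property. For each $m\ge1$ and all small $\eta>0$, the second derivative of $Y_1$ with
respect to $\mu_1$ in the direction $\nu$ is positive at the profile
$(\mu^\flat+\eta1_W,\eta1_W,\dots,\eta1_W)$.
\item[(ii)] Let $m=1$. If $p<1$ on $Q$ for every strategy $\mu\le\mu^\flat$, then
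$(\mathrm U_\delta)$ fails for every $\delta>\|\mu^\flat\|$.
\end{itemize}
\end{lemma}

\begin{proof}
By density and continuity, for small $\tau$ there is a smooth $v$, supported in $W$ and
with zero normal derivative, such that $\int\HH_t[\phi](v(t))\,dt<0$. Define
\[
\nu:=-\pt v+\Delta v+2\nabla\ln\phi\cdot\nabla v-\kappa(\phi)v .
\]
Then $(\pt-\Delta-g'(\phi))(\phi v)=-\phi\nu$, so $\phi v$ is the derivative of the state
in the direction $\nu$. The perturbation does not affect the yield of $\mu^\flat$. Hence,
at $\eta=0$, the second derivative is
\[
2\int_Q\phi v\nu=\int_Q\Big[\big(\pt\phi-\Delta\phi-2\kappa(\phi)\phi\big)v^2
-2\phi|\nabla v|^2\Big]=-\int\HH_t[\phi](v(t))\,dt>0 .
\]
By the implicit function theorem applied to the Duhamel formula, $Y_1$ is a $C^2$ function
of the densities in $L^\infty(Q)^m$. This gives (i).

For (ii), put $\bar\mu=\mu^\flat+\eta1_W$. If $\eta$ is small, then by compactness and
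Proposition~\ref{p:state}(ii) we have $p<1$, and so $r>0$, for every $\mu\le\bar\mu$. By
Lemma~\ref{l:crit}, $Y(\mu)\le Y(\bar\mu)$ for all such $\mu$. On the other hand, for
small $\eta$ and $0<\eta'\ll\eta$ the strategies $\bar\mu\pm\eta'\nu$ lie in $\B_\delta$,
and by (i) the mean of their yields exceeds $Y(\bar\mu)$. By Lemma~\ref{l:tilt},
$(\mathrm U_\delta)$ fails.
\end{proof}

If $\lambda_*<0$, then by continuity in $t$ the lemma applies with $\mu^\flat=0$ and
$t_0=0$. This proves (b). \qed

\subsection{Proof of Theorem~\ref{t:small}(c)}
Take $t_1$ and $W$ as in Lemma~\ref{l:second} with $\mu^\flat=0$, and let
$t_2=t_1+\tau$. We will fix $\tau$ first and then take $\eta$ small. The constants below
may depend on $m$ and $t_1$, but not on $\tau$ or $\eta$. Set
\[
\delta=2\eta\|1_W\|,\qquad\hat\mu_1=\dots=\hat\mu_m=\eta1_W,\qquad
c=\hat r_1\ \text{on }W,\qquad c=+\infty\ \text{outside }W .
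\]
For small $\eta$ all admissible profiles have $|p|\le1/2$, and in particular $c>0$. By
Lemma~\ref{l:second}(i), $\hmu$ is not an equilibrium. So it suffices to show that every
critical profile $\bmu$ equals $\hmu$. Such a profile is concentrated on $W$. We set
$\D=\D(\bmu,\hmu)$ and $I=\int_W(w^2+|z|^2)$.

\step1{a lower bound for $\D$} In~\eqref{e:crit} we choose
$\sigma=\eta\,(1+\operatorname{sign}(r_i-\hat r_i))1_W\in\B_\delta$. This gives
$\D\ge\eta\sum_i\int_W|r_i-\hat r_i|$. By Proposition~\ref{p:state}(iii),
$|r_i-\hat r_i|\le C\eta\tau^{1-\gamma}$. Hence
\begin{equation}\label{e:c1}
\sum_i\int_W(r_i-\hat r_i)^2\le C\tau^{1-\gamma}\,\D .
\end{equation}

\step2{an upper bound for $\D$} We apply~\eqref{e:key} on $[t_1,t_2]$ to the regularized
profiles. We have $S\le C(w^2+|z|^2)$, and in the limit $w(t_1)=0$ and $z(t_2)=0$. Since
$\D\ge0$, we obtain
\begin{equation}\label{e:c2}
\D+\int_\Omega w^2(t_2)+\limsup_n\int_W|\nabla w^n|^2\le CI .
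\end{equation}

\step3{conclusion} Let $y=r-\hat r=\ell(w-\sum_iz_i)$. The equation for $r$
(see~\eqref{e:r}) does not contain the controls. For the regularized profiles it gives
\[
\pt y+\Delta y=2\dive\big(y\nabla\ln\hv+r\nabla w\big)+O(|w|+|z|).
\]
The regularizations of $\hat\mu$ have uniformly bounded densities and $t_1>0$, so
$|\nabla\ln\hv|\le C$ on $W$ by parabolic regularity. Testing with $y$ we get
\[
-\frac d{dt}\int_\Omega y^2\le C\int_\Omega\big(|\nabla w|^2+w^2+|z|^2\big).
\]
We integrate twice in time, pass to the limit, and use~\eqref{e:c2} together with
$y(t_2)=(\ell w)(t_2)$. The result is $\int_Wy^2\le C\tau I$. Finally,
\[
(m-1)\,\ell w=\sum_i(r_i-\hat r_i)-y,\qquad\ell z_i=\ell w-(r_i-\hat r_i).
\]
Since $m\ge2$, these identities and~\eqref{e:c1}, \eqref{e:c2} yield
$I\le C(\tau^{1-\gamma}+\tau)I$. For small $\tau$ this forces $I=0$, and then $\bmu=\hmu$
by~\eqref{e:determine}. \qed

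\section{Optimality of the thresholds}\label{s:sharp}

In this section
\[
\Omega=\,]0,R[,\qquad m=1,\qquad f=1-\vp,\qquad\vp_0\equiv1 .
\]
Up to scaling, this is the logistic law with constant coefficients and $\vp_0=h$, so all
assumptions of~\cite{CGS} hold except the smallness of the effort. Let $\delta^*(R)$ be
the supremum of those $\delta$ for which the optimal strategy under~\eqref{e:b} is unique
for all $T$, $c$, $\Psi$ and all $b\ge1/\delta$.

\begin{theorem}\label{t:sharp}
\begin{itemize}
\item[(a)] With $k=(2\ln2)^{-1/2}$, for every $R>0$
\[
\frac{\tanh(kR)}{2k}\le\delta^*(R)\le14\min\{R,16\}.
\]
\item[(b)] For small $R$ we have $\delta^*(R)\le2R/(4-R^2)$. Hence
$\delta^*(R)=R/2+O(R^3)$ as $R\to0$.
\item[(c)] For every $\theta\in\,]0,1/2[$ there are $R$, $T$, $\delta$ and a continuous
$c\ge0$ such that every $\mu\in\B_\delta$ gives $\vp\ge\theta$, and yet $Y-\pair c\cdot$
has at least two maximizers in $\B_\delta$.
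\end{itemize}
\end{theorem}

\begin{lemma}\label{l:barrier}
Let $0<\theta<1$, $L=\ln(1/\theta)$ and $k_\theta=\sqrt{(1-\theta)/L}$. If
$\|\mu\|\le(1-\theta)\tanh(k_\theta R)/k_\theta$, then $\vp\ge\theta$ on $Q$, whatever $T$
is.
\end{lemma}

\begin{proof}
By regularization we may take $\mu$ smooth. Let $Z$ solve
$\pt Z-Z_{xx}+k_\theta^2Z=\mu$ with $Z(0,\cdot)=0$. By~\eqref{e:1d},
$0\le Z\le\|\mu\|\coth(k_\theta R)/k_\theta\le L$. By concavity,
$1-e^{-Z}\ge k_\theta^2Z$ in this range, so $\pt Z-Z_{xx}+1-e^{-Z}\ge\mu$. The function
$-\ln\vp$ satisfies the opposite inequality. Hence $-\ln\vp\le Z\le L$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}(a)}
The lower bound follows from Lemma~\ref{l:barrier} with $\theta=1/2$ and
Theorem~\ref{t:msy}. For the upper bound we apply Lemma~\ref{l:second}(ii) with $T=1$,
$t_0=1/10$, $\Lambda=10\ln4<14$ and
$\mu^\flat=\Lambda1_{[0,t_0]\times[0,\min\{R,16\}]}$.

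If $\mu\le\mu^\flat$, then $p=0$ for $t\ge t_0$ and $-\pt p-p_{xx}\le p+\Lambda(1-p)_+$.
Comparison with $e^{t_0-t}(1-e^{-\Lambda(t_0-t)})$ gives $p\le\frac34e^{1/10}<1$. Again
by comparison, the state $\phi$ of $\mu^\flat$ satisfies
\[
e^{-\Lambda t}\le\phi\le e^{(1-\Lambda)t}+\frac{\cosh x}{\cosh16}\qquad
\text{for }t\le t_0,\ x\le\min\{R,16\}.
\]
So $0.25\le\phi(t_0,x)\le0.3$ for $x\le\min\{R,8\}$. For $v$ supported in this set,
\[
\HH_{t_0}[\phi](v)=\int\big(2\phi v_x^2-\phi(1-3\phi)v^2\big)
\le\int\big(0.6\,v_x^2-0.03\,v^2\big).
\]
This is negative for $v=1$ if $R\le8$, and for $v=\cos(\pi x/16)1_{[0,8]}$ if $R>8$. By
continuity, $\HH_{t_1}[\phi](v)<0$ for some $t_1>t_0$. \qed

\subsection{Proof of Theorem~\ref{t:sharp}(b) and (c)}
We show that, for small $R$ and any $\delta>2R/(4-R^2)$, property $(\mathrm U_\delta)$
fails when $T$ is a large integer. This is (b). It also gives (c), because for
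$\theta<1/2$ and small $R$ the bound in Lemma~\ref{l:barrier} exceeds $2R/(4-R^2)$.

\step1{a stationary state whose adjoint crosses the level one} Let $\xi=R/4$ and
$\zeta\in[1/4,1/2]$. On each of the intervals $[0,\xi]$ and $[\xi,R]$ we solve
\[
-\phi_{xx}=g(\phi),\qquad-P_{xx}=g'(\phi)P,\qquad\phi(\xi)=\zeta,\qquad P(\xi)=1,
\]
with Neumann conditions at $0$ and $R$. For small $R$ the contraction principle gives a
solution that depends continuously on $\zeta$, with $\zeta\le\phi\le\zeta+R^2/8$ and
$P=1+O(R^2)$. The jump of $P_x$ at $\xi$ is $\int_0^R(1-2\phi)P$. It is nonnegative for
$\zeta=1/2-R^2/8$ and nonpositive for $\zeta=1/2$. We fix $\zeta$ between these values so
that the jump vanishes. Then $P\in C^2([0,R])$.

Now $\phi=1/2+O(R^2)$, so $g(\phi)=1/4+O(R^4)$. Hence the averages of $\phi$ over
$[0,\xi]$ and $[\xi,R]$ are $\zeta+\xi^2/12$ and $\zeta+(R-\xi)^2/12$, up to $O(R^6)$.
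The averages $A_-$ and $A_+$ of $(1-2\phi)P$ over these intervals therefore satisfy
\[
A_--A_+=R^2/12+O(R^4)>0,\qquad A_-+3A_+=0 .
\]
Thus $A_->0$, and $q:=1-P$ satisfies $q(\xi)=0$ and $q_x(\xi)=\xi A_->0$. We fix
$q_0>0$ such that $q\ge q_0(x-\xi)$ in a right neighborhood of $\xi$.

Put $y_0=\int_0^Rg(\phi)\le R/4$, and let $\delta_\xi$ be the Dirac mass at $\xi$. Then
$-\phi_{xx}=g(\phi)-y_0\delta_\xi$. So $\phi$ is a stationary state for the strategy
$\sigma_0=(y_0/\zeta)\,\delta_\xi\,dt$, and $\|\sigma_0\|\le2R/(4-R^2)<\delta$.

\step2{a formula for the yield} We have $g(\vp)-g'(\phi)\vp=\phi^2-(\vp-\phi)^2$. Testing
the equation for $\phi$ with $P$ gives $y_0=\int_0^RP\phi^2$. Testing~\eqref{e:state} with
$P$ then gives, for any strategy and any initial datum bounded by $1$,
\begin{equation}\label{e:yield}
\pair\vp\mu=Ty_0+\pair{q\vp}\mu-\int_QP(\vp-\phi)^2+O(1),
\end{equation}
where $O(1)$ is bounded independently of $T$ and $\mu$.

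\step3{a periodic perturbation} We use three small parameters $\tau$, $d$, $\eta$. They
are chosen in this order and independently of $T$. Let $\beta(t)$ be smooth and
$1$-periodic, with $0\le\beta\le1$, $\beta=0$ on $[\tau,1]$ and
$\int_0^1\beta^4\ge\tau/2$. We define
\[
\psi=\eta\Big(\beta(t)-\frac{x-\xi}d\Big)_+^2\qquad\text{for }x\ge\xi .
\]
For $x\le\xi$ we let $\psi$ be the solution of
\[
\pt\psi-\psi_{xx}=(1-2\phi-\psi)\psi,\qquad\psi_x(t,0)=0,\qquad
\psi(t,\xi)=\eta\beta^2(t),\qquad\psi(0,\cdot)=0 .
\]
To estimate it, write $\beta^2=\sum_nb_ne^{2\pi int}$ and set
\[
\tilde\psi=\eta\sum_{n\in\mathbb Z}b_ne^{2\pi int}\,\frac{\cosh(k_nx)}{\cosh(k_n\xi)},
\qquad k_n^2=2\pi in-1 .
\]
This is the periodic solution of $\pt\tilde\psi-\tilde\psi_{xx}=\tilde\psi$ with the same
boundary conditions. The quotient $u=\tilde\psi/\cos2x$ solves
$\pt u-u_{xx}+4\tan(2x)u_x+3u=0$, so the maximum principle gives
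$0\le\tilde\psi\le2\eta$. By comparison, $0\le\psi\le\tilde\psi$ for $x\le\xi$.

The numbers $\omega_n=\int_0^\xi|\cosh(k_nx)/\cosh(k_n\xi)|^2dx$ tend to $0$ as
$|n|\to\infty$. Also $|b_n|\le\tau$ and $\sum_n|b_n|^2\le\tau$. Hence
$\sum_n\omega_n|b_n|^2=o(\tau)$ as $\tau\to0$. By Parseval's identity,
\begin{equation}\label{e:loss}
\int_QP\psi^2\le2\eta^2T\big(o(\tau)+d\tau\big).
\end{equation}
For $x<\xi$, the heat operator applied to $\psi-\eta\beta^2$ is bounded by $C_\tau\eta$.
Comparison with $\pm C_\tau\eta(\xi^2-x^2)$ shows that
$|\psi_x(t,\xi^-)|\le C_\tau\eta$ for all $t$.

We now define $\sigma_1$ by
\[
(\phi+\psi)\,\sigma_1=y_0\delta_\xi+\psi_{xx}-\pt\psi+(1-2\phi-\psi)\psi
\]
in the sense of distributions, so that $\phi+\psi$ is its state for the initial datum
$\phi$. The right-hand side consists of an atom at $\xi$ of mass $y_0+O_{\tau,d}(\eta)$,
and of the density $\eta(2d^{-2}+O_\tau(1))$ on $\{\xi<x<\xi+d\beta(t)\}$. Take $d$ small
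and then $\eta$ small. Then $\sigma_1\ge0$, $\sigma_1\in\B_\delta$, and $\sigma_1$ has
density at least $\eta d^{-2}$ on the latter set. Moreover $q\sigma_1$ is a nonnegative
function, bounded independently of $T$. We obtain
\[
\pair{q\psi}{\sigma_1}\ge\frac{q_0\eta^2}{d^2}\int_0^T\!\!\int_0^{d\beta}
x\Big(\beta-\frac xd\Big)^2dx\,dt=\frac{q_0\eta^2}{12}\int_0^T\beta^4
\ge\frac{q_0\eta^2\tau}{24}\,T .
\]
By~\eqref{e:loss}, the parameters can be fixed so that
$\pair{q\psi}{\sigma_1}-\int_QP\psi^2\ge\eps_0T$, with $\eps_0>0$ independent of $T$.

\step4{conclusion} Raising the initial datum from $\phi$ to $1$ does not decrease the
yield. So, by~\eqref{e:yield},
\[
Y(\sigma_0)\ge Ty_0,\qquad Y(\sigma_1)\ge Ty_0+\pair{q\phi}{\sigma_1}+\eps_0T-C .
\]
Let $\mu\le(1-\eps)\sigma_0+\eps\sigma_1$. Since $q(\xi)=0$, we have
$q\mu\le\eps q\sigma_1$, and~\eqref{e:yield} gives
\begin{align*}
Y(\mu)&\le Ty_0+\eps\pair{q\phi}{\sigma_1}
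+\int_Q\big[\eps q\sigma_1(\vp-\phi)-P(\vp-\phi)^2\big]+C\\
&\le Ty_0+\eps\pair{q\phi}{\sigma_1}+C\eps^2T+C .
\end{align*}
Here $C$ does not depend on $\eps$ or $T$. If $(\mathrm U_\delta)$ held,
Lemma~\ref{l:tilt} would imply $\eps\eps_0T\le C\eps^2T+C$. This is false if we take
$\eps$ small and then $T$ large. \qed

\appendix
\section{The Neumann heat kernel}

The Neumann heat kernel $D(t,x,y)$ of $\Omega$ is smooth and nonnegative on
$]0,\infty[\,\times\bar\Omega\times\bar\Omega$, symmetric in $(x,y)$, and has unit
integral in $x$. It satisfies $D\le Ct^{-N/2}e^{-|x-y|^2/(Ct)}$ for $t\le T$,
see~\cite[Theorem 3.2.9]{Da}. Summing over dyadic annuli, we find that every strategy
satisfies
\begin{equation}\label{e:K}
\int D(\tau,x,y)\,d\mu_t(y)\le A\tau^{-\gamma}\qquad
\text{for a.e. $t$ and all $x\in\bar\Omega$, $0<\tau\le T$,}
\end{equation}
with $A=C\|\mu\|$. We denote by $\mathcal K_A$ the set of strategies that
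satisfy~\eqref{e:K}. Given standard mollifiers $\vartheta_n$ on $\R$, we set
\begin{equation}\label{e:reg}
\mu^n(t,x):=\int_Q\vartheta_n(t-t')\,D(1/n,x,y)\,d\mu(t',y).
\end{equation}
These functions are smooth and converge weakly$^*$ to $\mu$. They inherit any bound on
$\esssup_t\mu_t(\bar\Omega)$ or on the density of $\mu$. By the semigroup property they
stay in $\mathcal K_A$. For $v\in C(Q)$ we define
\[
\mathcal G_\mu v(t,x):=\int_0^t\!\!\int D(t-t',x,y)\,v(t',y)\,d\mu_{t'}(y)\,dt',
\]
and we let $\mathcal G^*_\mu$ be the same operator with time reversed.

\begin{lemma}\label{l:G}
The set $\{\mathcal G_\mu v:\mu\in\mathcal K_A,\ |v|\le1\}$ is relatively compact in
$C(Q)$. If $\mu^n\to\mu$ weakly$^*$ in $\mathcal K_A$ and $v^n\to v$ uniformly, then
$\mathcal G_{\mu^n}v^n\to\mathcal G_\mu v$ uniformly. The same holds for $\mathcal G^*$.
\end{lemma}

\begin{proof}
Multiply the kernel by a continuous cutoff that vanishes for $t-t'\le\eps$ and equals $1$
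for $t-t'\ge2\eps$. By~\eqref{e:K}, this changes $\mathcal G_\mu$ by at most
$CA\eps^{1-\gamma}$ in operator norm. The new kernel is continuous on $Q\times Q$, and the
measures in $\mathcal K_A$ have uniformly bounded mass. So both claims hold for the new
operator by the Arzel\`a--Ascoli theorem. Now let $\eps\to0$.
\end{proof}

Finally, on $]0,R[$ the cosine expansion of the kernel gives
\begin{equation}\label{e:1d}
D(t,x,y)\le D(t,0,0)=\frac1R\sum_{n\in\mathbb Z}e^{-\pi^2n^2t/R^2},\qquad
\int_0^\infty e^{-k^2t}D(t,0,0)\,dt=\frac{\coth(kR)}k\quad(k>0).
\end{equation}

\end{document}
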